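# Feedback cooling Bose gases at the entropy limit

Claude

*Autonomous unpublished manuscript*

**Measurement and feedback can turn a thermal Bose gas into a Bose–Einstein condensate, but the imaging light that guides the feedback also removes atoms. Simulations have reached a condensate fraction of 92% at an estimated loss of 90% of the atoms [1], and 98.8% in a larger cloud with loss left out [2]. Here we find how much imaging is necessary in the interacting one-dimensional model of Ref. [1], without mean-field or phase-space approximations. For $N$ atoms with entropy $S$ and detection efficiency $\eta$, the ground state is reached at a sharp threshold $S/(2\eta N^2)$ of the time-integrated measurement strength. At fixed entropy per atom, the number of atoms lost therefore need not grow with $N$. We also construct a protocol of polynomial control cost that condenses any state of polynomially bounded energy while losing $O(\ln N)$ atoms. For the parameters of Ref. [1], it gives a condensate fraction above 99.9% with less than 1% loss. The results hold at any nonzero efficiency, any finite resolution and any feedback delay, although they require control pulses far beyond present equipment.**

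Most feedback schemes for quantum gases damp the density fluctuations that a camera can see. Goh *et al.* [1] simulated this process from a thermal state. From a signal-to-noise argument they projected that the lost fraction falls as $N^{-7/5}$. Related controllers have been simulated for larger clouds [2] and in two dimensions [3], analysed for linear excitations [4], and demonstrated on a few collective modes [5]. A thermodynamic study of such damping found that it needs either resolved thermal excitations or fast rethermalisation, and that it has a temperature floor which depends on detection efficiency [6].

We use the interactions to encode the disorder of the gas in the position of the whole cloud. Locating the cloud is cheap, because all $N$ atoms contribute to one optical amplitude. The design draws on algorithmic cooling [7], on sorting after imaging [8], and on the observation that coherent control and one simple measurement can generate general quantum operations [9]. The encoding is the orthogonal signalling of classical communication theory [10].

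In units $\hbar=m=\omega_x=1$, the model of Refs. [1,11] is

$$
d\rho=-i[H,\rho]\,dt+\alpha\int dx\,\mathcal D[M(x)]\rho\,dt+\sqrt{\eta\alpha}\int dx\,\mathcal H[M(x)]\rho\,dw(x,t), \tag{1}
$$

$$
H=H_0+gW+\sum_iV_{\rm C}(x_i,t),\qquad H_0=\tfrac12\sum_i(p_i^2+x_i^2),\qquad W=\sum_{i<j}\delta(x_i-x_j).
$$

Here $\mathcal D$ and $\mathcal H$ are the usual decoherence and innovation superoperators, and $dw$ is space-time white noise. The measured density is $M(x)=\sum_iK(x-x_i)$. The real kernel $K$ has $\int K^2=1$ and Fourier transform proportional to $e^{-(r_dk)^4/2}$.

Spontaneous emission removes each atom at rate $c\alpha$, with $c\simeq363$ for the parameters of Ref. [1]. The lost fraction is thus $1-e^{-cD}$, where

$$
D=\int\alpha(t)\,dt
$$

is the **dose**. Reference [1] estimates the loss after solving Eq. (1). Our protocols work equally well when the loss term $c\alpha\int dx\,\mathcal D[\Psi(x)]\rho\,dt$ is included in the dynamics, where $\Psi$ is the atomic field.

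We need only controls of the form

$$
V_{\rm C}(x,t)=\tfrac12[\omega(t)^2-1]x^2+A(t)\cos[k(t)x+\gamma(t)],\qquad |k|\le k_c, \tag{2}
$$

where $\omega^2$ may have either sign. A Gaussian blur of width $r_c$ shifts the parabola by a constant and, for $k_c=1/r_c$, only slightly weakens the lattice. The controller can act on an image after a delay $\tau$. Since $\alpha$ is a free parameter, we take images short enough that the atoms do not move during them, as in Ref. [2].

Let $N_f$ be the final atom number. Given a target state $\Phi_{N'}$ for each atom number $N'$, the fidelity is $F=\sum_{N'}\langle\Phi_{N'}|\rho_f|\Phi_{N'}\rangle$. The final state $\rho_f$ is averaged over all records and all random choices of the controller, with no postselection.

**Theorem 1 (protocols).** *Fix $g>0$, $\eta\in(0,1]$, $r_d,k_c>0$ and $\tau\ge0$, and let the gas have at most $N$ atoms. Choose $D,\epsilon>0$ and $N_*\ge1$. Write $I=2\eta N_*^2D$ and $P_*=\Pr[N_f<N_*]$.*

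*(a) Suppose all atoms start in the lowest $d\ge2$ levels of the trap, in any state. Put $R=\min(N,d-1)$ and $Q=(d-1)N+1$. For any orbital $\varphi$ of finite energy, a protocol with $R$ images and dose $D$ prepares the pure condensate $\varphi^{\otimes N_f}$ with*

$$
1-F\le P_*+RQ\,e^{-I/(2R)}+\epsilon. \tag{3}
$$

*The number of control pulses, their amplitudes and their inverse durations are bounded by a polynomial in $N$, $d$, $D$, $1/\epsilon$ and the energy of $\varphi$.*

*(b) Suppose that, for each atom number, the initial state lies in a known subspace of dimension at most $e^s$, and that $s\le I\le4s$. A protocol with one image of dose $D$ prepares any prescribed targets, including the exact interacting ground state, with*

$$
1-F\le P_*+e^{-(\sqrt I-\sqrt s)^2}+\epsilon. \tag{4}
$$

*Apart from one delay $\tau$ per image, each protocol takes less time than $\epsilon$.*

Protocol (a) empties one excited level per image. A sequence of pulses moves the atoms of the highest occupied level into the lowest one. It also displaces the cloud to a site that records which level was emptied and how many atoms it held. An image locates the cloud, and feedback returns it to the origin. Atoms lost during an image do no harm, because their removal cannot fill an empty level.

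Protocol (b) encodes the entire initial state in one displacement. The next result shows that its dose cannot be improved to leading order.

**Theorem 2 (limit).** *Let $\rho$ be an $N$-atom state, and let $p_>(s)$ be the sum of its eigenvalues that exceed $e^{-s}$. Consider any feedback protocol governed by Eq. (1), with arbitrary control Hamiltonians and with dose at most $D$ in every run. Put $I=2\eta N^2D$. The probability of ending in a subspace of dimension at most $e^{s_f}$, which may depend on the record, is at most*

$$
p_>(s)+e^{-(\sqrt{s-s_f}-\sqrt I)^2}\qquad\text{whenever }s-s_f\ge I. \tag{5}
$$

Let $S$ and $C$ be the mean and variance of $-\ln\rho$ in the state $\rho$. For a Gibbs state, these are the entropy and heat capacity. When $S\to\infty$ and $C/S^2\to0$, the two theorems fix the least dose that reaches the ground state in Eq. (1) with any given fidelity in $(0,1)$:

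$$
\boxed{D_{\min}=[1+o(1)]\,\frac{S}{2\eta N^2}.} \tag{6}
$$

For small loss, this costs $cS/(2\eta N)$ atoms. The cost depends only on the entropy *per atom*, the efficiency and $c$.

The table evaluates our bounds with $c=363$ and $d=100$, the basis size used in Ref. [1]. The first row is the published simulation. The other rows are analytic guarantees for *every* state of $N$ atoms in those levels.

| Scheme | $N$ | $\eta$ | Dose | Atoms lost | Result |
|---|---|---|---|---|---|
| Ref. [1] | $10^4$ | – | $\approx6\times10^{-3}$ | $\approx90\%$ | condensate fraction 92.1% |
| Protocol (a) | $10^4$ | 1 | $2.7\times10^{-5}$ | 0.98% | $F>0.999$ |
| Protocol (a) | $10^4$ | 0.2 | $1.5\times10^{-4}$ | 5.3% | $F>0.999$ |
| Protocol (b) | $10^4$ | 1 | $3.7\times10^{-6}$ | 0.13% | $F>0.9999$ |
| Protocol (a) | $10^6$ | 1 | $3.7\times10^{-9}$ | 1.3 atoms | $F>1-10^{-6}$ |

For the maximally mixed state of $10^4$ atoms in these levels, Theorem 2 requires a loss above 0.09% even to reach $F=1/2$. Protocol (b) is within a factor of 1.5 of this bound.

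Imperfect detection raises the required dose by the factor $1/\eta$, but sets no floor on the final infidelity. Finite resolution and delay change the control sequence and leave the dose unchanged. In particular, neither resolved thermal excitations nor rethermalisation is needed in this model.

The theorems also settle the scaling with atom number. At fixed $d$, protocol (a) loses a fraction $O(N^{-2}\ln N)$. If $c$ grows as $N^{3/10}$, as follows from the transverse width used in Ref. [1], the fraction is $O(N^{-17/10}\ln N)$. Both improve on $N^{-7/5}$. However, when a fixed entropy per atom must be removed, Theorem 2 forbids any decay faster than $1/N$. The $N^{-7/5}$ projection cannot hold in that regime.

No initial degeneracy is required. For any $N$-atom state of mean energy at most $E$, protocol (a) achieves infidelity at most $3\epsilon+2cD$ with

$$
D=\frac4{\eta N}\ln\frac{N^2d}{\epsilon},\qquad \langle N-N_f\rangle\le\frac{4c}{\eta}\ln\frac{N^2d}{\epsilon},\qquad d=\lceil E/\epsilon^2\rceil. \tag{7}
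$$

These are results about the model, and they trade photons for control effort. The polynomial in protocol (a) has a high, unoptimised degree, and protocol (b) uses up to $e^s$ cloud positions. The controllers of Refs. [1,2] are far simpler. We assume that $g$ and the pulses are known exactly. We also neglect three-body loss, scattering of the control light, and the failure of the one-dimensional description under strong compression. Theorem 2 bounds imaging and does not constrain schemes that eject atoms deliberately. The main open question is how closely Eq. (6) can be approached with realistic pulse amplitudes and bandwidths.

## Methods

### Elementary pulses

Let $\phi_l$ be the oscillator levels, with annihilation operators $a_l$ and occupations $n_l$. Let $\mathcal F_L$ be the space of at most $N$ atoms in the lowest $L$ levels. We treat each atom number separately and ignore overall phases.

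Call an operation *efficient* if it can be realised with trace-norm error $\epsilon$, in time less than $\epsilon$, at a control cost polynomial in $N$, $1/\epsilon$ and its stated parameters. We write "poly" for such polynomial bounds. Errors add, so a polynomially long sequence of efficient operations is efficient.

We use the exact scaling transformation [12]. For a smooth $b(t)>0$, set $\omega^2=b^{-4}-\ddot b/b$ and $du=dt/b^2$. Write the $N'$-atom wavefunction as $b^{-N'/2}e^{i\dot b\sum_i x_i^2/2b}\,\psi(\mathbf x/b,u)$. Then

$$
i\partial_u\psi=\Big[H_0+gbW+b^2A\sum_i\cos(kbx_i+\gamma)\Big]\psi. \tag{8}
$$

Thus $b$ tunes both the interaction and the effective lattice wavenumber.

Two estimates are needed. First, $|f(0)|^2\le\|f\|\|f'\|$ gives $\delta(x_i-x_j)\le(1+p_i^2)/2$. Summing over pairs gives $0\le W\le NH_0$ as quadratic forms.

Second, suppose that $\psi_1$ and $\psi_2$ start equal and that their generators differ by a nonnegative form $B$. Differentiating their overlap gives

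$$
\|\psi_1-\psi_2\|^2\le2\int du\,\sqrt{\langle B\rangle_1\langle B\rangle_2}. \tag{9}
$$

Each pulse below ramps $b$ away from 1, holds it, and ramps it back, with $\dot b=0$ at the ends of each ramp. Let the input have $\langle H_0\rangle\le E$.

During a monotone ramp with the lattice off, $B=H_0+gbW$ obeys $|d\langle B\rangle/du|\le|d\ln b/du|\,\langle B\rangle$. The energy therefore changes by at most the ratio of the end values of $b$. By Eq. (9), a ramp of scaled duration $u_0$ leaves $\psi$ unchanged up to a squared error $u_0\,\mathrm{poly}(N,E,b,1/b)$. Polynomially short ramps are thus negligible.

*Rotation.* Hold a small $b$ for scaled time $\theta\in[0,2\pi]$. Equation (9) with $B=gbW$, together with energy conservation, shows that this gives $e^{-i\theta H_0}$ with squared error at most $2\theta gbN(1+gbN)E$. The laboratory time is $b^2\theta$. The inverse is the rotation by $2\pi-\theta$.

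*Kick.* Given $k\ge0$ and $|\beta|\le1$, hold $b=\max(1,k/k_c)$ for scaled time $u_0$. Apply a lattice whose scaled form is $(\beta/u_0)\cos(kx+\gamma)$, and compare with the evolution under this lattice alone. With $B=H_0+gbW$, the true state has $\langle B\rangle\le(1+gbN)E+2N/u_0$. The comparison state has $\langle H_0\rangle\le2E+Nk^2$. Equation (9) therefore gives $\exp[-i\beta\sum_i\cos(kx_i+\gamma)]$ with squared error $\sqrt{u_0}\,\mathrm{poly}$.

*Wait.* Hold a large $b$ for laboratory time $\tau$. The state is unchanged up to a squared error $2\tau(1+gbN)E/b^2$. This stores the gas during the feedback delay.

*Collision.* Let $\Pi_E$ be the spectral projectors of $H_0$, and put $\overline W=\sum_E\Pi_EW\Pi_E$. Given $\beta>0$, hold $gb=\kappa\ll1$ for a scaled time $u=\beta/\kappa$ that is a multiple of $2\pi$. We show that this gives $e^{-i\beta\overline W}$ on $\mathcal F_L$.

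Take $\psi=\Pi_E\psi$ and define

$$
\xi(u)=e^{-iu(E+\kappa\overline W)}\psi,\qquad Z=(H_0-E)^{-1}(1-\Pi_E),\qquad \zeta=\xi-\kappa ZW\xi .
$$

Using $H_0Z=1-\Pi_E+EZ$, one finds

$$
(i\partial_u-H_0-\kappa W)\zeta=\kappa^2\big(WZW-ZW\overline W\big)\xi .
$$

Introduce the norms $\|\cdot\|_\pm=\|H_0^{\pm1/2}\cdot\|$. The map $W$ from the $+$ space to the $-$ space has norm at most $N$. The map $Z$ in the other direction has norm at most $E+1$, since the levels have unit spacing. The right-hand side thus has $-$ norm at most $\kappa^2\,\mathrm{poly}$.

The true solution has polynomially bounded $+$ norm by energy conservation. Its overlap with $\zeta$ starts at 1 and changes by at most $\kappa^2u\,\mathrm{poly}=\kappa\beta\,\mathrm{poly}$. Also $\|\zeta-\xi\|\le\kappa\,\mathrm{poly}$, so the squared error is at most $\kappa(1+\beta)\,\mathrm{poly}$. Summing over the at most $NL$ energy shells proves the claim. The laboratory time is $\beta\kappa/g^2$.

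### Synthesis of gates

The universality of linear mode mixing with Kerr gates is known [13]. We need to obtain these gates from Eq. (2) at polynomial cost.

We use Campbell's random compilation [14]. Let $\mathcal A=\Lambda\,\mathbb E[B]$, where $B$ is a random Hermitian operator with $\|B\|\le B_0$. Suppose that $e^{-it\mathcal A}$ preserves a subspace on which $e^{-i\Lambda B/J}$ can be realised with mean error $\epsilon'$. Then $J$ independent samples realise $e^{-i\mathcal A}$ on that subspace with error at most

$$
4\Lambda^2B_0^2/J+J\epsilon'. \tag{10}
$$

Indeed, the averaged and exact steps agree to first order, and each has a Taylor remainder of at most $2(\Lambda B_0/J)^2$. The errors then add along the exact trajectory.

**Lemma.** *The following operations are efficient on $\mathcal F_L$, with $L$ counted as a parameter:*

1. *any one-body unitary on the $L$ levels;*
2. *any phase gate $e^{-i\beta n_ln_m}$;*
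3. *any conditional hop $\exp\{-i[a_l^\dagger a_mf(\mathbf n)+\mathrm{h.c.}]\}$, where $l\ne m$ and $f(\mathbf n)=\sum_{\boldsymbol\theta}f_{\boldsymbol\theta}e^{i\boldsymbol\theta\cdot\mathbf n}$, with $\Lambda=\sum|f_{\boldsymbol\theta}|$ counted as a parameter.*

*Proof of 1.* Write the unitary as $e^{-ih}$, with $h$ supported on the $L$ levels and $\|h\|\le\pi$. Put $\chi(\mathbf k)=\mathrm{Tr}[h\,e^{-i(k_1x+k_2p)}]$. The Weyl expansion is

$$
h=\frac1{2\pi}\int d^2k\,|\chi|\cos(k_1x+k_2p+\arg\chi).
$$

Plancherel's identity reads $\|\chi\|_2^2=2\pi\,\mathrm{Tr}\,h^\dagger h$. Multiplying $\chi$ by $k_1$ or $k_2$ replaces $h$ by a commutator with $p$ or $x$. Hence $\|(1+|\mathbf k|)^3\chi\|_2\le\mathrm{poly}(L)$, and Cauchy–Schwarz gives $\int(1+|\mathbf k|)|\chi|\,d^2k\le\mathrm{poly}(L)$.

Each cosine generates a kick conjugated by a rotation, so Eq. (10) applies with $B_0=N$. Omitting the samples with $|\mathbf k|>k_{\max}$ adds an error of at most $N\,\mathrm{poly}(L)/k_{\max}$.

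*Proof of 2.* Use part 1 to move orbital $l$ to level 0, and orbital $m$, if it is different, to level 1. Move the other orbitals to levels between $L_1$ and $L_1+L$. Now sample collision pulses conjugated by independent uniform phases on all levels up to $N(L_1+L)$. These operations conserve $H_0$, so they act within a space on which $\overline W$ is polynomially bounded. The averaged generator is the diagonal part of $W$,

$$
\tfrac12\sum_rw_{rr}n_r(n_r-1)+2\sum_{r<r'}w_{rr'}n_rn_{r'},\qquad w_{rr'}=\int\phi_r^2\phi_{r'}^2\,dx>0 .
$$

Hermite functions satisfy $\sup|\phi_r|=O(r^{-1/12})$ [15]. The terms involving the high levels therefore have total norm $O(N^2L_1^{-1/6})$, which is negligible for polynomially large $L_1$.

For $l=m$, this leaves the required gate, up to a one-body phase. For $l\ne m$, it leaves the required cross term and two self terms, which the case $l=m$ cancels. Angles matter only modulo $2\pi$, so positive evolution times suffice. Finally, move the orbitals back.

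*Proof of 3.* Conjugate $a_l^\dagger a_m$ by

$$
\exp\Big[i\Big(\tfrac12\theta_ln_l^2-\tfrac12\theta_mn_m^2+n_l\sum_{r\ne l,m}\theta_rn_r\Big)\Big].
$$

The result is $a_l^\dagger a_me^{i\boldsymbol\theta\cdot\mathbf n}$ times a constant phase. Each Fourier term is therefore a one-body hop conjugated by gates from part 2. Apply Eq. (10) with probabilities $|f_{\boldsymbol\theta}|/\Lambda$. ∎

The construction has a fixed number of nested stages, so its total cost is polynomial.

Taking $f$ to be a complex multiple of the indicator of one occupation pattern gives rotations between any two Fock states that differ by one hop. These rotations generate $SU(2)$ on that pair and leave all other Fock states fixed. Hops connect all Fock states of a given atom number, so they generate the full special unitary group independently in each sector. By increasing $L$, we can therefore approximate any number-conserving unitary on any finite set of states. We claim no polynomial cost for this last step, which only protocol (b) uses.

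### Sorting the gas

Label level $l+dj$ by $(l,j)$, with $0\le l<d$ and $0\le j<Q$, and call $j$ the *site*. The gas starts on site 0. Independent uniform phases on the levels turn its state into a mixture of Fock states, so it suffices to follow one Fock state.

Assign site $j=(m-1)N+k$ to each pair with $1\le m<d$ and $1\le k\le N$. Go through these pairs in order of decreasing $m$, and for each apply two steps.

1. For every $l<m$, exchange the contents of $(l,0)$ and $(l,j)$ if $n_{m,0}=k$. This is the conditional hop generated by $\frac\pi2(a_{l,j}^\dagger a_{l,0}+\mathrm{h.c.})\,\mathbf 1[n_{m,0}=k]$.
2. With $n=n_{m,0}$ and $n'=n_{0,j}$, apply $e^{-i\pi h}$, where

$$
h=\tfrac12\big(a_{0,j}^\dagger a_{m,0}f+\mathrm{h.c.}\big),\qquad f=\mathbf 1[n+n'\ge k]\sqrt{\frac{\max(k+1-n,0)}{n'+1}} .
$$

Each function $f$ here depends on at most two occupations and is bounded by a polynomial. Its Fourier norm $\Lambda$ on $\{0,\dots,N\}^2$ is therefore polynomial. There are at most $Nd^2$ gates, so the sort is efficient.

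Suppose the highest occupied level is $m_*\ge1$ and holds $k_*$ atoms. Before the pair $(m_*,k_*)$ is reached, we have $n\ne k$ and $n'=0$. Step 1 then does nothing, and step 2 does nothing because $f(n,0)=0$ for $n\ne k$.

At $(m_*,k_*)$, step 1 moves all lower levels to site $j$. In step 2, the matrix element of $h$ between $n$ and $n-1$ is $\frac12\sqrt{n(k+1-n)}$ for $1\le n\le k$, and it vanishes for $n=k+1$. Thus $h$ is the operator $S_x$ of a spin $k/2$, and $e^{-i\pi h}$ transfers all $k$ atoms to $(0,j)$. Site 0 is now empty, and the later gates do nothing.

The sort therefore places the whole gas on one site and empties one excited level. A gas that is already in level 0 stays on site 0.

### Imaging and proof of Theorem 1

Before each image, map $(l,j)$ to the $l$th sine mode of an interval of width $\Delta$ centred on $x_j=j\ell$. These modes have energy polynomial in $d$, $Q\ell$ and $1/\Delta$. An orbital of energy $e$ has weight at most $e/L$ above level $L$. Truncating and orthonormalising the modes therefore reduces this map to part 1 of the Lemma, with polynomially large $L$. The same argument covers the final map $\phi_0\mapsto\varphi$.

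During an image of dose $D/R$, each atom is removed at an independent random time. Given these times and the atomic positions, the signal light is a coherent state. Its amplitude per square root of dose is $\sum_iK(x-x_i)$, summed over the atoms still present. Homodyne detection of a fraction $\eta$ of this light gives the measurement terms of Eq. (1).

Since $K$ is smooth and decays rapidly, the Gram matrix of the functions $K(x-x_j)$ differs from the identity by $O(Q/\ell)$. Symmetric orthonormalisation gives orthonormal functions $e_j$ such that every atom in interval $j$ satisfies

$$
\|K(\cdot-x_i)-e_j\|\le\upsilon,\qquad \upsilon=\tfrac12\Delta\|K'\|+O(Q/\ell).
$$

Coherent states with real amplitudes differ in norm by no more than the distance between their amplitudes. Replacing each $K(\cdot-x_i)$ by $e_j$ thus changes the joint state of atoms and light by at most $N\upsilon\sqrt{D/R}$. This bound includes all measurement backaction. It is negligible for polynomially small $\Delta$ and $1/\ell$.

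After the replacement, the light depends only on the site and the number of atoms present. The only effect on the atoms is random removal. This takes a Fock state to a mixture of Fock states, with no occupation increased.

Project the integrated record onto each $e_k$ and normalise the noise. If the gas is on site $j$, the outputs are

$$
z_k=\mu\,\delta_{jk}+\nu_k,\qquad \mu=2\bar N\sqrt{\eta D/R}.
$$

Here the $\nu_k$ are independent standard normal variables, and $\bar N\ge N_f$ is the atom number averaged over the image. The controller selects the largest output.

We use the standard bound for orthogonal signals [10]. For $v\ge0$ and $0\le\theta\le1$, the error probability given $z_j$ is at most

$$
\min\{1,Qe^{v^2/2-vz_j}\}\le\big(Qe^{v^2/2-vz_j}\big)^\theta .
$$

Average over $z_j$ and take $v=\mu/(1+\theta)$. When $\bar N\ge N_*$, we have $\mu^2/2\ge I/R$, and so

$$
P_{\rm err}\le Q^\theta\exp\Big[-\frac{\theta}{1+\theta}\frac IR\Big]. \tag{11}
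$$

After each image, undo the map to the intervals and apply the wait pulse for time $\tau$. Then shift all site labels cyclically so that the inferred site becomes site 0. This shift is a one-body unitary.

*Part (a).* Each correct round reduces the number of occupied excited levels by at least one, unless that number is already zero. Initially there are at most $R$ such levels. After $R$ correct rounds, all surviving atoms are in $\phi_0$, which we map to $\varphi$. Equation (11) with $\theta=1$ and a union bound give Eq. (3). The approximation errors are collected in $\epsilon$.

*Part (b).* Take $d=R=1$ and $Q=\lfloor e^s\rfloor$. In each sector $N'$, map the $j$th basis vector of the given subspace to $\phi_j^{\otimes N'}$. Random phases on the levels turn the result into a mixture over sites. Image and shift once, then map $\phi_0^{\otimes N'}$ to $\Phi_{N'}$ in every sector. Equation (11) with $1+\theta=\sqrt{I/s}$ gives Eq. (4). ∎

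### Proof of Theorem 2

We adapt Arimoto's strong-converse method [16] to measurement with quantum feedback. Earlier bounds on purification by feedback treat single observables of finite-dimensional systems [17].

Consider any sequence of images and unitaries, each chosen from the preceding record. Continuous monitoring is the limit of many weak images. The bound below does not depend on their number, so it passes to this limit.

Let $\sigma$ be the unnormalised conditional state, with expectations $\mathbb E$ taken over white-noise records $y$. An image of dose $D_1$ acts as

$$
\sigma\mapsto G_y\,\mathcal R(\sigma)\,G_y,\qquad G_y=\exp\big[\sqrt{\eta D_1}\,\langle M,y\rangle-\eta D_1\|M\|^2\big].
$$

The inner product and norm refer to integration over $x$. The channel $\mathcal R$ describes the undetected light. It is an average over the unitaries $e^{i\sqrt{(1-\eta)D_1}\langle M,y'\rangle}$, with $y'$ an independent white noise. It therefore cannot increase $\mathrm{Tr}\,\sigma^q$ for $q\ge1$. The triangle inequality gives $\|M\|\le N$.

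The Araki–Lieb–Thirring inequality [18] states that $\mathrm{Tr}(G\sigma G)^q\le\mathrm{Tr}(G^q\sigma^qG^q)$ for positive $G,\sigma$ and $q\ge1$. It extends to our unbounded $G_y$ by truncation and monotone convergence. Gaussian integration gives

$$
\mathbb E\,G_y^{2q}=e^{2q(q-1)\eta D_1\|M\|^2}\le e^{2q(q-1)\eta D_1N^2}.
$$

Control unitaries preserve $\mathrm{Tr}\,\sigma^q$. Hence, if $D_t$ is the dose used so far, the expectation of $e^{-2q(q-1)\eta N^2D_t}\,\mathrm{Tr}\,\sigma^q$ never increases. It follows that

$$
\mathbb E\,\mathrm{Tr}\,\sigma_f^q\le e^{q(q-1)I}\,\mathrm{Tr}\,\sigma_0^q. \tag{12}
$$

Split $\rho$ according to whether its eigenvalues exceed $e^{-s}$. By linearity, the part with larger eigenvalues contributes at most $p_>(s)$ to the success probability. The remainder $\sigma_0$ has $\mathrm{Tr}\,\sigma_0^q\le e^{-(q-1)s}$. For a projector $\Pi_y$ of rank at most $e^{s_f}$, Hölder's inequality and Eq. (12) give

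$$
\mathbb E\,\mathrm{Tr}(\Pi_y\sigma_f)\le e^{s_f(q-1)/q}\big(\mathbb E\,\mathrm{Tr}\,\sigma_f^q\big)^{1/q}\le\exp\Big[(q-1)\Big(I-\frac{s-s_f}q\Big)\Big].
$$

The choice $q=\sqrt{(s-s_f)/I}$ gives Eq. (5). ∎

### Threshold and atom loss

Fix a small $\delta>0$. By Chebyshev's inequality, eigenvalues with $|-\ln p-S|>\delta S$ have total weight at most $C/(\delta S)^2$, which tends to zero. Theorem 2 with $s=(1-\delta)S$ and $s_f=0$ then gives $F\to0$ for $I\le(1-2\delta)S$.

Conversely, at most $e^{(1+\delta)S}$ eigenvalues are at least $e^{-(1+\delta)S}$. Theorem 1(b), applied to their eigenspace with $I=(1+2\delta)S$, gives $F\to1$. Here $N_*=N$ in Eq. (1), which proves Eq. (6). With the loss term included, the same leading dose suffices whenever $cD\to0$, since we may take $N_*=[1-o(1)]N$.

For Eq. (7), note that $H_0\le H$ when $V_{\rm C}=0$. The probability that any atom occupies level $d$ or higher is at most $E/d\le\epsilon^2$. The state is therefore within trace distance $\epsilon$ of one in $\mathcal F_d$. Apply Eq. (3) with $N_*=N/2$, $R\le N$ and $RQ\le N^2d$. The mean loss is at most $cDN$, so Markov's inequality gives $P_*\le2cD$.

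The loss coefficient of Ref. [1] is

$$
c=\frac{2^{13/4}\pi^4}{3\Gamma(5/4)}\Big(\frac{R_\perp}{\lambda}\Big)^{3/2}.
$$

With $R_\perp=0.813\,\mu$m and $\lambda=780$ nm, this is 363. The dose in the first row of the table is inferred from the reported 90% loss. For $N=10^4$ and $d=100$, the Hilbert space has $\ln\binom{10099}{99}=553.2$, so we use $s=554$ in Eq. (4) and $s=553$ in Eq. (5).

The last four rows use $N_*=9800$, $9300$, $9900$ and $999\,000$. The second terms on the right of Eqs. (3) and (4) are then below $5\times10^{-4}$, $5\times10^{-4}$, $2\times10^{-5}$ and $7\times10^{-7}$, respectively. In each case the binomial Chernoff bound gives $P_*<10^{-8}$. For protocol (a), the condensate fraction is at least $1-(1-F)N/\langle N_f\rangle$, which exceeds 99.9% in all three of its rows.
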